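\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\F{\mathcal{F}}
\def\ee{\mathrm{e}}
\def\eps{\varepsilon}

\title{\bf A short proof of almost sure convergence\\ for slow biased random walks on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\noindent{\slshape\bfseries Summary.} Faraud, Hu and Shi proved that, in the slow regime, the largest generation visited in $n$ steps by a randomly biased walk on a Galton--Watson tree is almost surely equivalent to an explicit multiple of $(\log n)^3$. We give a short proof that covers both cases of their result and needs weaker moment assumptions. It rests on two recursive inequalities for the effective conductance, one coming from a cutset and the other from a flow. These are iterated over blocks of generations that are short enough for Donsker's theorem to apply.
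\end{quote}

\section{Introduction}

\subsection{Slow biased walks on Galton--Watson trees}

Let $A=(A_1,\dots,A_N)$ be a random vector with positive entries and finite random length $N\ge0$, with $\E(N)>1$. Starting from a root $\varnothing$, give each vertex $x$ an independent copy $(A_1(x),\dots,A_{N(x)}(x))$ of $A$, and $N(x)$ children. This marked Galton--Watson tree is the environment $\omega$, and $\P$ is its law. Given $\omega$, the walk $(X_n)$ starts at $\varnothing$. From $x$, it moves to the $i$-th child with probability proportional to $A_i(x)$, and to the parent, if there is one, with probability proportional to $1$. We write $P_\omega$ for its law and $\mathbb P:=\P\otimes P_\omega$. The generation of $x$ is $|x|$, and its ancestors are $x_0=\varnothing,x_1,\dots,x_{|x|}=x$.

Set $\psi(s):=\log\E\sum_{i=1}^NA_i^s$. Lyons and Pemantle \cite{LP92} showed that recurrence is governed by the sign of $\inf_{[0,1]}\psi$. The slow regime is the part of the critical case $\inf_{[0,1]}\psi=0$ in which $\psi'(1)\ge0$. There, Hu and Shi \cite{HS} found on regular trees that $\max_{k\le n}|X_k|$ has order $(\log n)^3$. Faraud, Hu and Shi \cite{FHS} then obtained the almost sure limit on Galton--Watson trees.

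We reprove their result under the following assumptions, which are in force throughout. There is $\theta\in(0,1]$ such that, with $W:=\sum_{i=1}^NA_i^\theta$,
\begin{gather}
\E(W)=1,\qquad \E\sum_{i=1}^NA_i^\theta\log A_i=0,\qquad
\alpha_\theta:=\frac{3\pi^2}{2\theta}\,\E\sum_{i=1}^NA_i^\theta(\log A_i)^2<\infty,\label{H1}\\
\lim_{v\to\infty}v^2\,\E\big(W\,\mathbf 1_{\{\log W>v\}}\big)=0.\label{H2}
\end{gather}
Note that $\alpha_\theta>0$, since otherwise $W=N$ and $\E(N)=1$.

\begin{theorem}\label{t:1}
If $\theta=1$, then $\mathbb P$-almost surely on non-extinction,
$$\lim_{n\to\infty}\frac{\max_{0\le k\le n}|X_k|}{(\log n)^3}=\frac4{\alpha_1}.$$
\end{theorem}

\begin{theorem}\label{t:2}
If $\theta<1$, the same holds with limit $1/\alpha_\theta$.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{FHS}. That paper considers the slow regime and assumes, for some $\delta>0$, that $\psi<\infty$ on $(-\delta,1+\delta)$ and $\E(N^{1+\delta})<\infty$. Then $\psi$ is smooth and strictly convex, and \eqref{H1} holds at its minimum point $\theta$, which equals $1$ exactly when $\psi'(1)=0$. Moreover, if $p:=1+\delta/2$ and $p'$ is its conjugate exponent, the inequalities of H\"older and Young give
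$$W^{1+\eta}\le \sum_{i=1}^NN^\eta A_i^{\theta(1+\eta)}\le N^{1+\eta p'}+\sum_{i=1}^NA_i^{\theta(1+\eta)p}.$$
The right-hand side is integrable for small $\eta>0$, so \eqref{H2} holds.

\subsection{The potential and the effective conductance}

Define the potential by $V(\varnothing):=0$ and $V(y):=V(x)-\log A_i(x)$ when $y$ is the $i$-th child of $x$. Give the edge between $y$ and its parent the resistance $\ee^{V(y)}$. Then $(X_n)$ is the random walk of this electrical network. Let $R_n$ be the effective resistance between $\varnothing$ and generation $n$, with $R_0:=0$ and $R_n:=\infty$ if that generation is empty. It is non-decreasing in $n$. Put
$$\beta_n:=\frac1{1+R_n},\qquad U:=\theta V,\qquad \sigma^2:=\E\sum_{|x|=1}U(x)^2\ee^{-U(x)}=\frac{2\theta^3\alpha_\theta}{3\pi^2},$$
and
$$\lambda:=\begin{cases}\pi^2\sigma^2/8&\text{if }\theta=1,\\ \pi^2\sigma^2/2&\text{if }\theta<1,\end{cases}
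\qquad\qquad\gamma:=\frac{(3\lambda)^{1/3}}\theta .$$
Thus $\gamma^3=\alpha_1/4$ if $\theta=1$, and $\gamma^3=\alpha_\theta$ if $\theta<1$.

\begin{theorem}\label{t:3}
$\P$-almost surely on non-extinction, $\lim_{n\to\infty}n^{-1/3}\log\beta_n=-\gamma$.
\end{theorem}

The passage from the conductance to the walk is standard. See \cite[Chapter 2]{LP} for the facts about networks used in this paper.

\begin{proof}[Proof of Theorems \ref{t:1} and \ref{t:2} from Theorem \ref{t:3}]
Let $\tau_n$ be the hitting time of generation $n$, and work on non-extinction. An excursion from the root reaches generation $n$ with probability $1/(c_0R_n)$, where $c_0:=\sum_{|x|=1}\ee^{-V(x)}$. Hence
$$P_\omega(\tau_n\le R_n/n^2)\le \frac1{c_0n^2}.$$
The commute time identity, in the first $n$ generations with generation $n$ merged into one vertex, gives
$$E_\omega(\tau_n)\le2R_n\sum_{|x|\le n}\ee^{-V(x)}\le2R_n\Big(\sum_{|x|\le n}\ee^{-U(x)}\Big)^{1/\theta}.$$
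The last sum is almost surely $O(n)$, because $(\sum_{|x|=i}\ee^{-U(x)})_{i\ge0}$ is a non-negative martingale. By Markov's inequality and the Borel--Cantelli lemma, $\log\tau_n=\log R_n+O(\log n)\sim\gamma n^{1/3}$ almost surely. Since $\max_{k\le m}|X_k|=n$ for $\tau_n\le m<\tau_{n+1}$, we obtain $\max_{k\le m}|X_k|\sim(\log m)^3/\gamma^3$.
\end{proof}

The convention at the root does not matter in this argument. Choosing other positive transition probabilities there, or attaching a parent to the root as in \cite{FHS}, changes $R_n$ and the sums of conductances only by factors bounded away from $0$ and $\infty$, uniformly in $n$.

The idea behind Theorem \ref{t:3} is that when $\beta_n^\theta$ is about $\ee^{-L}$, adding $tL^2$ generations increases $L$ by about $\lambda t$. This leads to $\mathrm dL/\mathrm dn=\lambda/L^2$, that is, to $L^3=3\lambda n$. Over $tL^2$ generations the potential is diffusive at scale $L$, so only Brownian motion between fixed barriers has to be understood.

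The largest saving is in the lower bound. For $\theta=1$, the proof in \cite{FHS} combines a spinal decomposition, a convexity argument, estimates for a killed birth-and-death chain, a uniform small deviation bound, and a lower tail estimate for the additive martingale. For $\theta<1$, it needs a separate theorem on maxima along rays, based on a triangular-array form of Mogulskii's theorem \cite{Mog}. Here both cases follow from Lemma \ref{l:flow}, an application of Thomson's principle. No result of \cite{FHS} or \cite{Mog} is used.

Several ideas are borrowed. Cutting the tree where the potential has fallen too far, taking fractional moments when $\theta<1$, and using L\'evy's identity all come from \cite{FHS}. Diffusive blocks go back to \cite{Mog}. The link between energy and second moments on trees is due to Lyons \cite{Lyons}, and Pemantle and Peres \cite{PP} used capacity methods for critical random environments. Condition \eqref{H2} and the corresponding truncation are those of Mallein \cite{Mal}. The last step of Section \ref{s:lb} follows McDiarmid \cite{McD}, as does Section 2 of \cite{FHS}. Recursions have also been used by B\'erard and Gou\'er\'e \cite{BG} for killed branching random walks, and by Rousselin \cite{Rou} for the conductance in the subdiffusive regime.

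The proof is divided as follows.
\begin{itemize}
\item Section \ref{s:rw}: the behaviour of a one-dimensional walk over one block.
\item Section \ref{s:ub}: the upper bound in Theorem \ref{t:3}, by a cutset.
\item Section \ref{s:lb}: the lower bound in Theorem \ref{t:3}, by a flow.
\end{itemize}

We write $y<x$ if $y$ is a strict ancestor of $x$, and $x\wedge x'$ for the last common ancestor of $x$ and $x'$. The $\sigma$-field $\F_k$ is generated by the vectors $A(y)$ with $|y|<k$. A superscript $x$, as in $R_n^x$ or $\beta_n^x$, means that the quantity is computed in the subtree rooted at $x$, with potential $V-V(x)$. Given $\F_k$, the subtrees rooted in generation $k$ are independent copies of the environment.

\section{A block estimate for one-dimensional random walks}\label{s:rw}

Let $W(x):=\sum_iA_i(x)^\theta$. Let $S_0:=0$, and let $(S_i-S_{i-1},\nu_i)$, $i\ge1$, be i.i.d.\ with law given by
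$$\E\,\Phi(S_1,\nu_1)=\E\sum_{|x|=1}\ee^{-U(x)}\Phi(U(x),W(\varnothing)).$$
By \eqref{H1}, $S_1$ has mean $0$ and variance $\sigma^2$. Induction on $k$ gives the usual many-to-one formula: for measurable $\Phi\ge0$,
\begin{equation}\label{mto}
\E\sum_{|x|=k}\ee^{-U(x)}\,\Phi\big((U(x_i),W(x_{i-1}))_{1\le i\le k}\big)=\E\,\Phi\big((S_i,\nu_i)_{1\le i\le k}\big).
\end{equation}
In particular $\E\sum_{|x|=k}\ee^{-U(x)}=1$.

Fix $0<\eps<\min\{\frac14,\lambda\}$. For $k\ge1$ and $L>0$ we need two events, one for each bound. The first is
$$F:=\begin{cases}\{S_i-S_j\le L\text{ for all }0\le i<j\le k\}&\text{if }\theta=1,\\
\{|S_i-S_j|\le L\text{ for all }0\le i<j\le k\}&\text{if }\theta<1.\end{cases}$$
For the second, let $d\ge0$ and put
$$K_i:=\ee^{d/\theta}+\sum_{j=1}^i\ee^{S_j/\theta},\qquad D_i:=\theta\log K_i-S_i\qquad(0\le i\le k),$$
$$G_d:=\Big\{\max_{0\le i\le k}D_i\le L,\quad \frac L4\le D_k\le\frac{3L}4,\quad \Big(\frac{K_k}{K_0}\Big)^{1-\theta}\le2,\quad\max_{1\le i\le k}\nu_i\le\ee^{\eps L}\Big\}.$$

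\begin{lemma}\label{l:rw}
There is $t>0$ such that, for all large $L$ and $k=\lceil tL^2\rceil$,
\begin{enumerate}
\item[\rm(i)] $\P(F)\le\ee^{-(\lambda-\eps)t}$;
\item[\rm(ii)] $\P(G_d)\ge2\ee^{-(\lambda+\eps)t}$ for every $d\in[\eps L,(1-\eps)L]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a Brownian motion with $B_0=0$ and $\E(B_1^2)=\sigma^2$. A bar denotes the running maximum of a path. We use two classical facts. By L\'evy's identity \cite[Section VI.2]{RY}, for $a\ge0$ the processes $\max\{a,\overline B\}-B$ and $|a+B|$ have the same law. By the eigenfunction expansion of killed Brownian motion \cite[Section X.5]{Fel}, for bounded non-empty open intervals $J\subset I$,
\begin{equation}\label{strip}
\lim_{t\to\infty}\frac1t\log\P\big(a+B_s\in I\text{ for all }s\le t,\ a+B_t\in J\big)=-\frac{\pi^2\sigma^2}{2|I|^2},
\end{equation}
uniformly for $a$ in compact subsets of $I$.

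Let $\ell:=2$ if $\theta=1$ and $\ell:=1$ if $\theta<1$, so that $\lambda=\pi^2\sigma^2/(2\ell^2)$. Choose $\eta\in(0,\eps)$ so that both numbers $\pi^2\sigma^2/(2(\ell\pm2\eta)^2)$ are within $\eps/2$ of $\lambda$. For fixed $t$, let $B^L$ be the piecewise linear path on $[0,t]$ with value $S_i/L$ at time $it/k$. By Donsker's theorem, $B^L$ converges in law to $B$ in $C[0,t]$ as $L\to\infty$. We show that each assertion holds for every sufficiently large $t$.

(i) On $F$, the path $B^L$ lies in the closed set $\{w:\max(\overline w-w)\le1\}$ if $\theta=1$, and in the closed set $\{w:\max w-\min w\le1\}$ if $\theta<1$. By L\'evy's identity, the first set has Brownian probability $\P(\max_{[0,t]}|B|\le1)$. A path from $0$ in the second set stays in one of a fixed finite family of open intervals of length $1+2\eta$ containing $0$. In both cases, \eqref{strip} with $|I|=\ell+2\eta$ shows that the Brownian probability is less than $\ee^{-(\lambda-\eps)t}$ for large $t$. The portmanteau theorem gives (i).

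(ii) Let $O$ be the open set of pairs $(a,w)\in\mathbb R\times C[0,t]$ such that, with $\rho:=\max\{a,\overline w\}-w$,
$$\max\rho<1-\eta,\qquad\tfrac13<\rho(t)<\tfrac23,\qquad\text{and, if }\theta<1,\quad\max w<a-\eta.$$
Let $a\in[\eps,1-\eps]$. Then $\P((a,B)\in O)$ is at least the probability in \eqref{strip}, with $J=(\frac13,\frac23)$ and the following interval $I$ of length $\ell-2\eta$. If $\theta=1$, take $I=(-1+\eta,1-\eta)$ and use L\'evy's identity. If $\theta<1$, take $I=(\eta,1-\eta)$ and note that $\rho=a-w$ on $O$. So for large $t$,
\begin{equation}\label{O}
\P((a,B)\in O)\ge3\ee^{-(\lambda+\eps)t}\qquad\text{for all }a\in[\eps,1-\eps].
\end{equation}

Suppose that $(d/L,B^L)\in O$. Comparing the sum $K_i$ with its largest term gives
$$0\le D_i-L\rho(it/k)\le\log(k+1)=o(L).$$
If $\theta<1$, we also have $K_k/K_0\le1+k\ee^{-\eta L}$. Hence the first three conditions of $G_d$ hold for large $L$. The fourth fails with probability at most $k\,\E(W\mathbf 1_{\{\log W>\eps L\}})$, which tends to $0$ by \eqref{H2}. Therefore, along any sequence with $L\to\infty$ and $d/L\to a\in[\eps,1-\eps]$, the portmanteau theorem and \eqref{O} give $\liminf\P(G_d)\ge3\ee^{-(\lambda+\eps)t}$. By compactness of $[\eps,1-\eps]$, this proves (ii).
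\end{proof}

From now on, $t$ is as in Lemma \ref{l:rw}. Both bounds use a sequence of scales of the same form. Given $h>0$ and an integer $j_0\ge1$, set
\begin{equation}\label{scales}
L_j:=jh,\qquad k_j:=\lceil tL_j^2\rceil,\qquad n_{j_0}:=0,\qquad n_{j+1}:=n_j+k_j\quad(j\ge j_0).
\end{equation}
Since $n_j\sim th^2j^3/3$, we have
\begin{equation}\label{asym}
n_{j+1}\sim n_j,\qquad L_j\sim(3hn_j/t)^{1/3}.
\end{equation}
As $\beta_n$ is monotone, it is enough to estimate it along $(n_j)$.

\section{Proof of Theorem \ref{t:3}: upper bound}\label{s:ub}

Let $m_n:=\E(\beta_n^\theta)$.

\begin{lemma}\label{l:cut}
For all $n\ge0$, $k\ge1$ and $L>0$,
$$m_{n+k}\le\P(F)\,m_n+k^2\ee^{-L}+\mathbf 1_{\{\theta<1\}}\,k^2\ee^{-(1-\theta)L}m_n^\theta.$$
\end{lemma}

\begin{proof}
Let $\Pi\subset\{x:|x|\le k\}$ meet every path from the root to generation $k$. Then
\begin{equation}\label{cut}
\beta_{n+k}\le\sum_{x\in\Pi}\ee^{-V(x)}\beta_n^x .
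\end{equation}
Indeed, if $\varnothing\in\Pi$, this follows from $\beta_{n+k}\le\beta_n$. Otherwise, the series and parallel laws give $\beta_{n+k}\le1/R_{n+k}=\sum_{|x|=1}\ee^{-V(x)}\beta^x_{n+k-1}$, and we use induction on $k$.

Call a pair $(y,z)$, with $y<z$ and $|z|\le k$, a \emph{fall} if $U(z)<U(y)-L$, and a \emph{rise} if $U(z)>U(y)+L$. Call a vertex $x$ of generation $k$ \emph{confined} if $(U(x_i))_{i\le k}$ satisfies the condition defining $F$. Let $\Pi$ consist of the confined vertices, the first vertex of every fall and, if $\theta<1$, the second vertex of every rise. This set meets every path to generation $k$. From \eqref{cut}, $\beta^y_n\le1$ and the subadditivity of $v\mapsto v^\theta$,
\begin{equation}\label{three}
\beta_{n+k}^\theta\le\sum_{x\text{ confined}}\ee^{-U(x)}(\beta_n^x)^\theta+\sum_{(y,z)\text{ fall}}\ee^{-U(y)}+\mathbf 1_{\{\theta<1\}}\sum_{|y|<k}Y(y)^\theta,
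\end{equation}
where $Y(y):=\sum_{z:\,(y,z)\text{ rise}}\ee^{-V(z)}\beta_n^z$.

By \eqref{mto}, the first sum has mean $\P(F)m_n$. The second is at most $k\ee^{-L}\sum_{1\le|z|\le k}\ee^{-U(z)}$, which has mean $k^2\ee^{-L}$. For the third, observe that
$$Y(y)\le\ee^{-V(y)}\,\ee^{-(1/\theta-1)L}\sum_{z>y,\ |z|\le k}\ee^{-(U(z)-U(y))}\beta_n^z.$$
Given $\F_{|y|}$, the sum on the right has mean at most $k\,\E(\beta_n)\le km_n$. By Jensen's inequality,
$$\E\big(Y(y)^\theta\mid\F_{|y|}\big)\le\ee^{-U(y)}\,k\,\ee^{-(1-\theta)L}m_n^\theta .$$
Summing over $|y|<k$ and taking expectations gives the last term of the lemma.
\end{proof}

Use the scales \eqref{scales} with $h:=(\lambda-\eps)t$. Take $j_0$ so large that, for $j\ge j_0$, Lemma \ref{l:rw} applies to $L_j$ and
$$\ee^{-h}+k_j^2\ee^{-\eps L_j}+\mathbf 1_{\{\theta<1\}}k_j^2\ee^{-(1-\theta)\eps L_j}\le\ee^{-(1-\eps)h}.$$
With $C:=\ee^{L_{j_0}}\ge1$, we claim that
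$$m_{n_j}\le C\ee^{-(1-\eps)L_j}\qquad(j\ge j_0).$$
This holds at $j_0$ because $m_0=1$. If it holds at $j$, then Lemmas \ref{l:cut} and \ref{l:rw}(i) bound $m_{n_{j+1}}$ by $C\ee^{-(1-\eps)L_j}$ times the left-hand side of the preceding display. So it holds at $j+1$.

By Markov's inequality and the Borel--Cantelli lemma, almost surely $\beta_{n_j}^\theta\le\ee^{-(1-2\eps)L_j}$ for all large $j$. In view of \eqref{asym},
$$\limsup_{n\to\infty}n^{-1/3}\log\beta_n\le-\frac{1-2\eps}{\theta}\,\big(3(\lambda-\eps)\big)^{1/3}.$$
Letting $\eps\to0$ proves the upper bound.\qed

\section{Proof of Theorem \ref{t:3}: lower bound}\label{s:lb}

When a subtree is seen from the root, it is in series with the path leading to it. To obtain a closed recursion, we therefore put a resistor in series with the whole tree. For $d\ge0$, define
$$f_n(d):=\ee^{-d}\,\E\Big(\frac{r}{r+R_n}\Big),\qquad\text{where }r:=\ee^{d/\theta}.$$

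\begin{lemma}\label{l:flow}
Let $n\ge0$, $k\ge1$ and $L>0$. Suppose that $f_n\ge u>0$ on $[\frac L4,\frac{3L}4]$. Then, for every $d\ge0$,
$$f_{n+k}(d)\ge\frac u2\Big(\P(G_d)-k\,\ee^{(1+\eps)L}\,u\Big).$$
\end{lemma}

\begin{proof}
Join a source to $\varnothing$ by an edge of resistance $r=\ee^{d/\theta}$. Set
$$K(x):=r+\sum_{i=1}^{|x|}\ee^{V(x_i)},\qquad D(x):=\theta\log K(x)-U(x),$$
so that $K(x)$ is the resistance between the source and $x$. For $|x|=k$, the path from the source to $x$, followed by the subtree of $x$ down to generation $n+k$, has conductance
$$c(x):=\frac1{K(x)+\ee^{V(x)}R_n^x}.$$

\emph{A deterministic inequality.} Let $0\le\mu(x)\le c(x)$ for $|x|=k$, and let $Z:=\sum_x\mu(x)$. Send a current $\mu(x)$ from the source to each $x$, and from there to generation $n+k$ along the flow of least energy in the subtree of $x$. The resulting flow has strength $Z$ and energy
$$\mathcal E=\sum_{x:\,\mu(x)>0}\frac{\mu(x)^2}{c(x)}+Q\le Z+Q,\qquad\text{where }Q:=\sum_{x\ne x'}\mu(x)\mu(x')K(x\wedge x').$$
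Thomson's principle states that $\mathcal E\ge(r+R_{n+k})Z^2$. Since $Z^2/\mathcal E\ge2Z-\mathcal E$, it follows that
\begin{equation}\label{bonf}
\frac1{r+R_{n+k}}\ge Z-Q.
\end{equation}
(This is trivial if $Z=0$.)

\emph{The choice of currents.} Call $x$, with $|x|=k$, \emph{good} if $(U(x_i),W(x_{i-1}))_{1\le i\le k}$ satisfies the conditions defining $G_d$. In these conditions, $K_i$ and $D_i$ become $K(x_i)$ and $D(x_i)$. Since $K(x)\ee^{-V(x)}=\ee^{D(x)/\theta}$, a good $x$ satisfies
$$\E\big(c(x)\mid\F_k\big)=\frac{\ee^{D(x)}f_n(D(x))}{K(x)}=K(x)^{\theta-1}\ee^{-U(x)}f_n(D(x))\ge\frac u2\,r^{\theta-1}\ee^{-U(x)}.$$
For good $x$, we can thus let $\mu(x)$ be $c(x)$ times an $\F_k$-measurable factor in $[0,1]$, chosen so that
$$\E\big(\mu(x)\mid\F_k\big)=\frac u2\,r^{\theta-1}\ee^{-U(x)}.$$
For all other $x$, let $\mu(x):=0$. The $\mu(x)$ are independent given $\F_k$, and \eqref{mto} gives
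\begin{equation}\label{EZ}
\E(Z)=\frac u2\,r^{\theta-1}\,\P(G_d).
\end{equation}

\emph{The mean of $Q$.} If $z$ is a strict ancestor of a good vertex, then $W(z)\le\ee^{\eps L}$ and
$$K(z)=K(z)^{1-\theta}\,\ee^{U(z)+D(z)}\le2r^{1-\theta}\ee^{U(z)+L}.$$
We condition on $\F_k$, group the pairs in $Q$ according to $z=x\wedge x'$, and discard all other constraints:
$$\E(Q)\le\frac{u^2}2\,r^{\theta-1}\ee^L\;\E\sum_{|z|<k}\ee^{U(z)}\mathbf 1_{\{W(z)\le\ee^{\eps L}\}}\sum_{\substack{|x|=|x'|=k\\x\wedge x'=z}}\ee^{-U(x)-U(x')}.$$
Given $\F_{|z|+1}$, the inner sum has mean $\sum_{y\ne y'}\ee^{-U(y)-U(y')}$, where $y$ and $y'$ range over the children of $z$. This is at most $\ee^{-2U(z)}W(z)^2$. Now $\E(W^2\mathbf 1_{\{W\le\ee^{\eps L}\}})\le\ee^{\eps L}$ and $\E\sum_{|z|<k}\ee^{-U(z)}=k$, so
\begin{equation}\label{EQ}
\E(Q)\le\frac{u^2}2\,r^{\theta-1}\,k\,\ee^{(1+\eps)L}.
\end{equation}
As $f_{n+k}(d)=r^{1-\theta}\,\E[1/(r+R_{n+k})]$, the lemma follows from \eqref{bonf}, \eqref{EZ} and \eqref{EQ}.
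\end{proof}

Use the scales \eqref{scales}, this time with $h:=(\lambda+\eps)t$, and let $I_j:=[\eps L_{j-1},(1-\eps)L_{j-1}]$. Take $j_0$ so large that, for $j\ge j_0$, Lemma \ref{l:rw} applies to $L_j$ and
$$\Big[\frac{L_j}4,\frac{3L_j}4\Big]\subset I_j,\qquad\ee^{-h}-k_j\ee^{-\eps L_j}\ge\ee^{-(1+2\eps)h}.$$
We claim that
\begin{equation}\label{ind}
f_{n_j}\ge\ee^{-(1+2\eps)L_j}\quad\text{on }I_j\qquad(j\ge j_0).
\end{equation}
This holds at $j_0$ because $f_0(d)=\ee^{-d}$. If it holds at $j$, apply Lemma \ref{l:flow} with $u:=\ee^{-(1+2\eps)L_j}$, together with Lemma \ref{l:rw}(ii). They give $f_{n_{j+1}}\ge u(\ee^{-h}-k_j\ee^{-\eps L_j})\ge\ee^{-(1+2\eps)L_{j+1}}$ on $I_{j+1}$, which proves the claim.

Take $d:=(1-\eps)L_{j-1}$ in \eqref{ind}. Then $r\le\ee^{L_j/\theta}$ and, for large $j$,
$$\E\Big(\frac r{r+R_{n_j}}\Big)\ge\ee^{-3\eps L_j-h}\ge2\ee^{-4\eps L_j}.$$
The ratio is always at most $1$, and it is at most $\ee^{-4\eps L_j}$ when $R_{n_j}>r\ee^{4\eps L_j}$. Hence, for large $j$,
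\begin{equation}\label{prob}
\P\big(R_{n_j}\le\ee^{(1/\theta+4\eps)L_j}\big)\ge\ee^{-4\eps L_j}.
\end{equation}

It remains to turn \eqref{prob} into an almost sure statement, by trying many subtrees. Let
$$\Gamma:=\limsup_{n\to\infty}n^{-1/3}\log(1+R_n).$$
We have to show that $\Gamma\le\gamma$ almost surely on non-extinction.

For an integer $b$, let each vertex $x$ retain only those of its first $b$ children $y$ for which $V(y)-V(x)\le b$. The root then generates a Galton--Watson tree $T_b$ with bounded offspring. By monotone convergence, we can fix $b$ so that $T_b$ is supercritical. Its generation sizes, divided by their means, form an $L^2$-bounded martingale. So there is $\kappa>0$ such that the event
$$H:=\{T_b\text{ has at least }\ee^{\kappa g}\text{ vertices in generation }g,\text{ for all large }g\}$$
has positive probability. None of $b$, $\kappa$ and $H$ depends on $\eps$.

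Let $g_j:=\lceil5\eps L_j/\kappa\rceil$. Consider the event that generation $g_j$ of $T_b$ has at least $\ee^{5\eps L_j}$ vertices, but that none of them satisfies $R^x_{n_j}\le\ee^{(1/\theta+4\eps)L_j}$. By \eqref{prob} and independence, its probability is at most $\exp(-\ee^{\eps L_j})$ for large $j$, which is summable. Almost surely on $H$, a vertex $x$ satisfying this inequality therefore exists for all large $j$. Using only the path to $x$ and the subtree of $x$, we get
$$R_{n_j}\le R_{n_j+g_j}\le\ee^{bg_j}\big(g_j+\ee^{(1/\theta+4\eps)L_j}\big).$$
By \eqref{asym}, almost surely on $H$,
$$\Gamma\le\Big(\frac1\theta+4\eps+\frac{5b\eps}\kappa\Big)\big(3(\lambda+\eps)\big)^{1/3}.$$
Letting $\eps\to0$ shows that $p:=\P(\Gamma>\gamma)<1$.

Finally, $R_{n+1}\le\ee^{V(x)}(1+R_n^x)$ for every child $x$ of the root, so $\Gamma\le\Gamma^x$ for every such child. Thus $p\le\E(p^N)$. Since $p<1$ and $\E(N)>1$, this forces $p$ to be at most the extinction probability. But $\Gamma=\infty$ on extinction. Hence $\Gamma\le\gamma$ almost surely on non-extinction, which completes the proof of Theorem \ref{t:3}.\qed

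\begin{remark}
The theorem on maxima along rays, proved in \cite[Theorem 1.4]{FHS} and \cite{FZ} and extended in \cite{Mal}, is now a consequence of Theorem \ref{t:3}. Let $M_n:=\min_{|x|=n}\max_{1\le i\le n}U(x_i)$. For any $\vartheta\in(0,1)$, the potential $U/\vartheta$ satisfies our assumptions with parameter $\vartheta$ and the same $\sigma$. Let $\widetilde R_n$ be its effective resistance. Using a single path gives $\widetilde R_n\le n\ee^{M_n/\vartheta}$. Cutting at the vertices where $U\ge M_n$ gives $1/\widetilde R_n\le\ee^{-(1/\vartheta-1)M_n}\sum_{|y|\le n}\ee^{-U(y)}$. So, almost surely on non-extinction,
$$(1-\vartheta)M_n-O(\log n)\le\vartheta\log\widetilde R_n\le M_n+O(\log n).$$
Applying Theorem \ref{t:3} and letting $\vartheta\to0$ yields $M_n\sim(3\pi^2\sigma^2n/2)^{1/3}$.
\end{remark}

\end{document}
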